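# Onset of waves in mass-conserving reaction–diffusion systems on moving membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proteins that push a cell membrane are themselves diluted and concentrated by its motion. Würthner, Goychuk and Frey proposed that the onset of patterns in such systems follows the nullcline-slope criterion of a fixed domain, whatever the mechanics, and they found waves in simulations. We determine the onset exactly and construct the waves. We derive the long-wavelength criterion for any mass-conserving network and any local driving law, and a necessary and sufficient criterion at all wavelengths for two components. With feedback, the slope criterion is neither necessary nor sufficient: membrane motion can create patterns even at equal diffusivities. For the model of Würthner *et al.*, we obtain in closed form the Péclet number above which the uniform state is stable. It is 55 for their parameters, where they report about 50. In long systems we prove that this transition is continuous and selects standing waves for all smooth kinetics. Finally, we prove that slowly moving membranes carry large-amplitude traveling waves, at Péclet numbers arbitrarily close to any given value, and we give their speed.

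## I. Introduction

Cells use protein patterns to decide where their membrane should advance. An advancing membrane stretches where it bulges and contracts where it is indented. It thereby changes the densities of the proteins that drive it, so shape and chemistry form a feedback loop.

On a fixed domain, mass-conserving reaction–diffusion systems are well described by local equilibria theory [2]. This theory relates instabilities to the slopes of reactive nullclines, and it has recently been extended to general protein networks [3]. Würthner, Goychuk and Frey [1] carried it over to a deforming line. Assuming local equilibrium and neglecting gradients of the metric, they recovered the slope criterion and argued that it is independent of the mechanical forces. Their traveling waves, standing waves and suppression of patterns at strong coupling were numerical findings.

Separately, membranes driven by conserved, nonreacting activators are known to support sound-like waves [4–6]. Other studies treat phase separation and oscillations on membranes governed by bending elasticity [7]. To our knowledge, neither the exact onset criterion nor the nonlinear waves have been derived for the model of Ref. [1].

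We address both problems here. Section II recalls the fixed-domain theory. Section III derives the criterion with feedback, without either approximation of Ref. [1]. Section IV treats standing and traveling waves in the full nonlinear equations. The longer proofs are in the appendices.

## II. Local equilibria on a fixed manifold

Consider densities $\mathbf u\in\mathbb R^N$ obeying

$$\partial_t\mathbf u=\mathsf D\,\partial_s^2\mathbf u+\mathbf f(\mathbf u),\qquad \mathsf S\mathbf f\equiv0. \tag{1}$$

Here $s$ is arc length, $\mathsf D$ is positive and diagonal, and $\mathbf f$ is smooth. The $M\times N$ matrix $\mathsf S$ has rank $M$, and $\mathbf n=\mathsf S\mathbf u$ collects the conserved total densities.

Throughout, $\mathbf u_0$ is a positive reactive equilibrium that is stable when well mixed. That is, $\mathsf J=\partial_{\mathbf u}\mathbf f(\mathbf u_0)$, restricted to $\ker\mathsf S$, has only eigenvalues with negative real part. The nearby equilibria form a family $\mathbf u^*(\mathbf n)$. Its derivative $\mathsf T$ at $\mathbf n_0=\mathsf S\mathbf u_0$ satisfies $\mathsf{ST}=1$ and $\mathsf{JT}=0$. Long waves grow if

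$$\mathsf D_{\rm eff}=\mathsf{SDT} \tag{2}$$

has an eigenvalue with negative real part [2,3].

In the two-component system, $\mathbf u=(m,c)$ contains the membrane-bound and cytosolic densities, $\mathbf f=(f,-f)$ and $n=m+c$. Write $f_m,f_c$ for the partial derivatives of $f$. The chemical relaxation rate and the effective diffusivity are

$$k=f_c-f_m>0,\qquad D_0=\frac{D_mf_c-D_cf_m}{k}. \tag{3}$$

For $f_c>0$, the condition $D_0<0$ is the slope criterion

$$s_{\rm nc}:=-\frac{f_m}{f_c}<-\frac{D_m}{D_c}. \tag{4}$$

The criterion of Ref. [1] is Eq. (4) evaluated at the local density, since multiplying both $m$ and $c$ by a metric factor leaves the slope unchanged.

## III. Reaction–diffusion dynamics on a self-deforming manifold

### A. Equations of motion

Let the line have tangent angle $\theta$, curvature $\kappa=\partial_s\theta$, metric $g$ and normal velocity $v$. With $\mathcal D_t$ the time derivative along normal trajectories, the dynamics is [1]

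$$\begin{aligned}
\mathcal D_t\mathbf u&=\mathsf D\,\partial_s^2\mathbf u+\mathbf f+\kappa v\,\mathbf u,& v&=V(\mathbf u)+\gamma\kappa,\\
\mathcal D_t\theta&=\partial_sv,& \mathcal D_tg&=-2g\kappa v.
\end{aligned} \tag{5}$$

Here $\gamma\ge0$ measures the tension. We allow any smooth driving law $V$; Ref. [1] uses $V=\mu n$ with $\mu>0$.

The flat uniform state advances at speed $v_0=V(\mathbf u_0)$. A perturbation changes its metric at the rate $-2v_0\kappa$. This is of first order in the perturbation, so metric gradients cannot be dropped when $v_0\ne0$. For a mode $e^{iqs}$, the complete linearization is

$$\begin{aligned}
\partial_t\,\delta\mathbf u&=(\mathsf J-q^2\mathsf D)\,\delta\mathbf u+iqv_0\mathbf u_0\,\theta,\\
\partial_t\theta&=iq\,\nabla V\cdot\delta\mathbf u-\gamma q^2\theta .
\end{aligned} \tag{6}$$

### B. Lateral instability at long wavelengths

What replaces $\mathsf D_{\rm eff}$ on a moving membrane? Decompose $\delta\mathbf u=\mathsf T\,\delta\mathbf n+\mathbf y$ with $\mathbf y\in\ker\mathsf S$. At $q=0$, zero is an isolated semisimple eigenvalue of Eq. (6), with eigenspace $\mathbf y=0$, and all other modes decay. For small $q$, the slow modes therefore span an invariant graph over $(\delta\mathbf n,\theta)$, analytic in $q$, on which $\mathbf y=O(q)$ [8].

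On this graph $\partial_t\mathbf y=O(q^2)$, so Eq. (6) gives

$$\mathsf J\mathbf y+iqv_0(\mathbf u_0-\mathsf T\mathbf n_0)\,\theta=O(q^2).$$

With $\mathsf J^{-1}$ the inverse on $\ker\mathsf S$, define

$$\mathbf a=\mathsf T^{\top}\nabla V,\qquad w=v_0\,\mathbf a\cdot\mathbf n_0,\qquad \zeta=-v_0\,\nabla V\cdot\mathsf J^{-1}(\mathbf u_0-\mathsf T\mathbf n_0). \tag{7}$$

Then $\nabla V\cdot\mathbf y=iq\zeta\theta+O(q^2)$, and $(\delta\mathbf n,\theta)$ evolves with the matrix

$$iq\begin{pmatrix}0&v_0\mathbf n_0\\ \mathbf a^\top&0\end{pmatrix}-q^2\begin{pmatrix}\mathsf D_{\rm eff}&0\\0&\gamma+\zeta\end{pmatrix}+O(q^3). \tag{8}$$

Assume $w\neq0$, so that $\mathbb R^M=\mathbb R\mathbf n_0\oplus\mathbf a^\perp$. The diagonal blocks of $\mathsf D_{\rm eff}$ in this splitting are

$$D_0=\frac{\mathbf a\cdot\mathsf D_{\rm eff}\mathbf n_0}{\mathbf a\cdot\mathbf n_0},\qquad \mathsf D_\perp=\Big(1-\frac{\mathbf n_0\mathbf a^\top}{\mathbf a\cdot\mathbf n_0}\Big)\mathsf D_{\rm eff}\Big|_{\mathbf a^\perp}.$$

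For two components, $D_0$ agrees with Eq. (3).

The first matrix in Eq. (8) has simple eigenvalues $\pm\sqrt w$, with right eigenvectors $(v_0\mathbf n_0,\pm\sqrt w)$ and left eigenvectors $(\mathbf a,\pm\sqrt w)$. Its remaining eigenvalues vanish and have the $(M-1)$-dimensional eigenspace $\mathbf a^\perp\times\{0\}$. First-order perturbation theory now gives all $M+1$ slow growth rates:

$$\begin{aligned}
\lambda_\pm&=\pm i\sqrt w\,q-\tfrac12\Gamma q^2+O(q^3),\qquad \Gamma=D_0+\gamma+\zeta,\\
\lambda_i&=-d_i\,q^2+o(q^2),
\end{aligned} \tag{9}$$

where the $d_i$ are the eigenvalues of $\mathsf D_\perp$.

*For any mass-conserving network with $w\ne0$, long waves thus grow if $w<0$, if $\Gamma<0$, or if some $\operatorname{Re}d_i<0$. They decay if all these quantities are positive.*

The wave speed $\sqrt w$ and the instability for $w<0$ are known for nonreacting activators [6]. The reactions contribute two further effects. First, stability is decided by the diagonal blocks of $\mathsf D_{\rm eff}$, rather than by its eigenvalues. Second, dilution displaces the densities along $\mathbf u_0$, while their equilibrium shifts along $\mathsf T\mathbf n_0$. The mismatch relaxes with a delay and produces $\zeta$. This term is of the same order in $q$ as diffusion, so the local-equilibrium approximation misses it even as $q\to0$.

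### C. Two-component system at all wavelengths

For two components, write $\nabla V=(V_m,V_c)$ and $\chi=v_0(V_m-V_c)/k$. Here $\mathsf T=(f_c,-f_m)^\top/k$, and $\mathsf J=-k$ on $\ker\mathsf S$. Hence

$$w=\frac{v_0n_0(f_cV_m-f_mV_c)}{k},\qquad \zeta=-\frac{\chi\,(m_0f_m+c_0f_c)}{k}. \tag{10}$$

If $f_c>0$ and the denominator below is positive, $\Gamma<0$ is again a slope condition:

$$s_{\rm nc}<-\frac{D_m+\gamma-\chi c_0}{D_c+\gamma+\chi m_0}. \tag{11}$$

The mechanics shifts the critical slope and can reverse its sign.

To include finite wavelengths, put $z=q^2$, $D_\Sigma=D_m+D_c$, $w_m=v_0m_0V_m$ and $w_c=v_0c_0V_c$. Appendix A reduces the stability problem to two quadratics:

$$\begin{aligned}
Q(z)&=kw+(D_cw_m+D_mw_c+\gamma kD_0)\,z+\gamma D_mD_c\,z^2,\\
H(z)&=(k+D_\Sigma z)\big[k(D_0+\gamma)+(D_m+\gamma)(D_c+\gamma)z\big]\\
&\quad+k^2\zeta+\big[(D_m+\gamma)w_m+(D_c+\gamma)w_c\big]z .
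\end{aligned} \tag{12}$$

*A mode $q\neq0$ grows exponentially if and only if $Q(q^2)<0$ or $H(q^2)<0$. It decays if and only if both are positive.*

Let $Q_i$ and $H_i$ be the coefficients of $z^i$. Then $Q_0=kw$, $H_0=k^2\Gamma$ and $Q_2,H_2\ge0$. Minimizing over $z>0$ shows that the uniform state on an unbounded line is linearly unstable if and only if

$$w<0,\quad\text{or}\quad\Gamma<0,\quad\text{or}\quad Q_1<-2\sqrt{Q_0Q_2},\quad\text{or}\quad H_1<-2\sqrt{H_0H_2}. \tag{13}$$

The last two tests apply when $w,\Gamma\geq0$. A bending term $-B\,\partial_s^2\kappa$ in $v$ is included in the criterion for each mode by replacing $\gamma$ with $\gamma+Bz$.

### D. Comparison with the slope criterion

The slope criterion is not sufficient, even in the model of Ref. [1]. For $V=\mu n$ we have $w=v_0^2$, $\zeta=0$ and $\Gamma=D_0+\gamma$. Equation (12) becomes

$$\begin{aligned}
H(z)&=(k+D_\Sigma z)\big[k\Gamma+(D_m+\gamma)(D_c+\gamma)z\big]+v_0^2\,\Gamma_\infty z,\\
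\Gamma_\infty&=\gamma+\frac{D_mm_0+D_cc_0}{n_0}>0 .
\end{aligned} \tag{14}$$

Also $Q\ge kv_0^2+\gamma z(kD_0+D_mD_cz)$. Completing the square shows that $Q>0$ for all $z>0$ whenever

$$v_0^2>\frac{\gamma kD_0^2}{4D_mD_c}. \tag{15}$$

If $-\gamma<D_0<0$ and Eq. (15) holds, every mode $q\ne0$ decays although Eq. (4) is satisfied.

The slope criterion is not necessary either. Suppose that only bound proteins push, $V=\mu m$. Take $f=K(m)c-k_{\rm off}m$ with $K,K'>0$, which includes the kinetics of Ref. [1]. Then $w>0$ and $m_0f_m+c_0f_c=m_0c_0K'(m_0)$, so

$$\Gamma=D_0+\gamma-\frac{\mu^2m_0^2c_0K'(m_0)}{k^2}. \tag{16}$$

Every chemically stable uniform state therefore develops growing waves at sufficiently large $\mu$. This includes states with a positive nullcline slope, and the case $D_m=D_c$.

## IV. Wave patterns on deforming manifolds

### A. Stabilization at large Péclet number

In this subsection and the next, $V=\mu n$, $\gamma>0$ and $\Gamma<0$. The line is a graph $h(x,t)$ of period $2L_0$, and $q=\pi/L_0$. Even solutions describe the system of Ref. [1] between reflecting walls a distance $L_0$ apart. The mean of the projected density $\tilde n=\sqrt g\,n$ is fixed at $n_0$, and ${\rm Pe}=v_0L_0/D_c$.

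By Eq. (14), $H(z)/z$ is strictly increasing, because its derivative is $-k^2\Gamma/z^2+H_2>0$. The longest mode is thus the last for which $H$ becomes positive as $v_0$ increases. This happens at $v_0=v_*=\mu_*n_0$, where

$$v_*^2=\frac{(k+D_\Sigma q^2)\big[k|\Gamma|-(D_m+\gamma)(D_c+\gamma)q^2\big]}{\Gamma_\infty\,q^2}. \tag{17}$$

Suppose that $v_*$ satisfies Eq. (15), as it does for all large $L_0$. Then the uniform state is linearly unstable for $0<\mu<\mu_*$ and stable for $\mu>\mu_*$. For large $L_0$,

$${\rm Pe}_*\simeq\frac{\omega_0L_0^2}{\pi D_c},\qquad \omega_0=k\sqrt{|\Gamma|/\Gamma_\infty}. \tag{18}$$

The instability ends when even the longest wave oscillates faster than $\omega_0$, too fast for the reactions to follow. With the parameters of Ref. [1], Eq. (17) gives ${\rm Pe}_*\approx55$ (Appendix D). The simulations reported there lose their patterns at ${\rm Pe}\approx50$.

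### B. Standing waves

Which pattern appears just below $\mu_*$? The amplitudes of the two counterpropagating critical waves obey

$$\dot A_\pm=A_\pm\big(\lambda_1-\beta_1|A_\pm|^2-\beta_2|A_\mp|^2\big)+\dots \tag{19}$$

Ordinarily the signs of the cubic coefficients depend on higher derivatives of $f$. Here the waves are almost nondispersive, so each drives its own second harmonic close to resonance. The dominant driving term is geometric, and there is no such resonance between opposite waves. Appendix B shows that, as $q\to0$,

$$\operatorname{Re}\beta_1=\frac{8\omega_0^2}{3\Gamma_\infty q^2}+O(1),\qquad \beta_2=O(1). \tag{20}$$

*For any smooth kinetics with $\Gamma<0$, and every sufficiently large $L_0$, the bifurcation at $\mu_*$ is therefore supercritical. For small enough $\delta=1-\mu/\mu_*>0$, the bifurcating standing waves are orbitally asymptotically stable and the bifurcating traveling waves are unstable.*

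Up to shifts in space and time, the standing wave is

$$\frac{\tilde n}{n_0}=1+q^2\Gamma_\infty\sqrt{\frac{6\delta}{k^2+\omega_0^2}}\,\big[1+O(q^2)\big]\cos qx\,\cos\omega t+O(\delta), \tag{21}$$

with $\omega=\omega_0+O(q^2)+O(\delta)$. The remainders in $\delta$ are taken at fixed $L_0$. To leading order, the kinetics enters only through its linearization.

### C. Traveling waves

We now turn to patterns of large amplitude. Write $V=\mu\mathcal V(m,c)$ and $\gamma=\mu\Lambda$ with $\Lambda>0$ fixed, so that small $\mu$ means a membrane of low mobility. We seek a curve that translates rigidly with velocity $\mu U(\sin\alpha,\cos\alpha)$ and carries a fixed density profile.

With $\psi=\theta+\alpha$, the normal and tangential components of this velocity are $v=\mu U\cos\psi$ and $v_\tau=\mu U\sin\psi$. In the frame of the pattern $\mathcal D_t=-v_\tau\partial_s$, and $\partial_sv_\tau=\kappa v$. The density equations become $\mathsf D\mathbf u''+(v_\tau\mathbf u)'+\mathbf f=0$. Setting $\eta=c+D_mm/D_c$ and integrating their sum once, we obtain the exact system

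$$\begin{aligned}
D_mm'&=Y-\mu Um\sin\psi,& \Lambda\psi'&=U\cos\psi-\mathcal V,\\
Y'&=-F(m,\eta),& D_c\eta'&=\mu\,(j-Un\sin\psi).
\end{aligned} \tag{22}$$

Here $j$ is an integration constant and $F(m,\eta)=f(m,\eta-D_mm/D_c)$.

Let $W=\int F\,dm$. We make two assumptions.

1. **The kinetics forms mesas on a fixed line.** That is, $D_m<D_c$, and for some $\eta_*$ the function $F(\cdot,\eta_*)$ has zeros $m_-<m_+$ with $\partial_mF<0$. Moreover, $W(m_-)=W(m_+)>W(m)$ in between. Along this segment the densities are positive and $\int_{m_-}^{m_+}f_c\,dm\ne0$.
2. **The dense plateau pushes hardest.** Along the segment $0<\mathcal V\le\mathcal V_+$, and $\mathcal V_-<\mathcal V_+$.

Subscripts $\pm$ denote plateau values, and $n_-<n_+$. Both $\mathcal V=n$ and $\mathcal V=m$ satisfy the second assumption.

On a plateau, $U\cos\psi=\mathcal V_\pm$ and $j=n_\pm\sqrt{U^2-\mathcal V_\pm^2}$. The two values of $j$ agree when $U=U_*$, where

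$$U_*^2=\frac{n_+^2\mathcal V_+^2-n_-^2\mathcal V_-^2}{n_+^2-n_-^2}>\mathcal V_+^2 . \tag{23}$$

Appendix C proves that such plateaus can be joined into exact periodic solutions.

*For any $\Lambda,\tau_+,\tau_->0$ and all sufficiently small $\mu$, Eq. (5) has a periodic traveling wave whose curve is a graph. Its plateaus have lengths $\tau_\pm/\mu+O(1)$ and densities tending to $n_\pm$ as $\mu\to0$. Its speed is $\mu U_*+O(\mu^2)$.*

The membrane is a zigzag whose facets are the plateaus. For $\mathcal V=n$ one has $\cos\psi_\pm=n_\pm/U_*$ and $\sin\psi_\pm=n_\mp/U_*$. As $\mu\to0$, the scaled speed, the bend $\Delta\theta$ between facets and the direction of travel are given by

$$U_*=\sqrt{n_+^2+n_-^2},\qquad \cos\Delta\theta=\frac{2n_+n_-}{n_+^2+n_-^2},\qquad \tan\alpha=\frac{\tau_+n_-+\tau_-n_+}{\tau_+n_++\tau_-n_-}. \tag{24}$$

The lateral speed is $\mu U\sin\alpha>0$. These limits are independent of the tension, and the kinetics enters only through $n_\pm$.

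The Péclet number of one period is $\mu\oint n\,ds/D_c$. It tends to $(\tau_+n_++\tau_-n_-)/D_c$, which can be any positive number. No threshold in the Péclet number alone therefore limits the existence of traveling waves.

## V. Discussion

We have replaced the approximate onset criterion of Ref. [1] by the exact results (9) and (13), and we have established two families of nonlinear waves. Membrane motion turns the mass-redistribution mode into a propagating wave. The damping of this wave depends on tension and chemical delay as well as on the nullcline slope.

*Prescribed deformations.*—On a frozen curve, arc length reduces the dynamics to Eq. (1), and the slope criterion applies to uniform states. Our corrections concern feedback. They do not contradict the simulations of slowly imposed deformations in Ref. [1].

*Analogy with gas dynamics.*—The coefficient $\zeta$ is the counterpart of the Mandelstam–Leontovich bulk viscosity of a relaxing fluid [9]. Amplification for $\zeta<0$ parallels the instability of relaxation waves described by Whitham [10]. Equation (23) has the form of his jump relation for kinks on a shock front. Jump conditions have also been used for a lattice model of an active interface [5].

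*Wave selection in conserved systems.*—The competition between standing and traveling waves, including the role of the second harmonic, has been analyzed for two-field conservation laws and nonreciprocal Cahn–Hilliard models [11,12]. In the latter, the outcome depends on the nonlinear coefficients [12], and traveling mesas also occur [13]. In Sec. IV B the geometry fixes the dominant nonlinearity, which is why one outcome holds for all kinetics.

*Open questions.*—The criterion (13) concerns flat uniform states. The standing-wave result is local, and we give no explicit bound on how large $L_0$ must be. We have not determined the stability of the large-amplitude traveling waves, or derived the transitions reported in Ref. [1] near ${\rm Pe}=0.2$ and $0.6$.

## Appendix A: Linear stability of the two-component system

Expanding the determinant of Eq. (6) gives the characteristic polynomial

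$$\begin{aligned}
P(\lambda)={}&(\lambda+\gamma z)\big[\lambda^2+(k+D_\Sigma z)\lambda+z(kD_0+D_mD_cz)\big]\\
&+z\big[(w_m+w_c)\lambda+kw+(D_cw_m+D_mw_c)z\big].
\end{aligned} \tag{A1}$$

Thus $P=\lambda^3+a_1\lambda^2+a_2\lambda+a_3$, with

$$\begin{aligned}
a_1&=k+(D_\Sigma+\gamma)z>0,\\
a_2&=z\big[k(D_0+\gamma)+w_m+w_c+(D_mD_c+\gamma D_\Sigma)z\big],\\
a_3&=zQ(z).
\end{aligned}$$

Equation (10) implies $w_m+w_c-w=k\zeta$. Multiplying out then gives $a_1a_2-a_3=zH(z)$.

By the Routh–Hurwitz criterion, all roots have negative real part exactly when $a_3>0$ and $a_1a_2>a_3$. By continuity of the roots, all have nonpositive real part exactly when the corresponding weak inequalities hold. This proves the criterion of Sec. III C. If $H=0$ and $Q>0$, the roots are $-a_1$ and $\pm i\sqrt{a_2}\neq0$.

## Appendix B: Bifurcation to standing waves

*Formulation.*—Let $p=\partial_xh$, $g=1+p^2$ and $\tilde{\mathbf u}=\sqrt g\,\mathbf u$. For $V=\mu n$, Eq. (5) takes the form [1]

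$$\begin{aligned}
\partial_t\tilde{\mathbf u}&=\partial_x\big[g^{-1/2}\mathsf D\,\partial_x\mathbf u+vp\,\mathbf u\big]+\sqrt g\,\mathbf f(\mathbf u),\\
\partial_tp&=\partial_x(\sqrt g\,v),\qquad \sqrt g\,v=\mu\tilde n+\gamma\,\partial_xp/g .
\end{aligned} \tag{B1}$$

Set $\xi=qx$, $\varepsilon=q^2$ and $\Omega=v_0q$. Use the variables $X=(\rho,p,y)$, where $\rho=\tilde n/n_0-1$ and $y=(\tilde m-m_0)/n_0$. They are $2\pi$-periodic in $\xi$, and $\rho$ and $p$ have zero mean. The equations are affine in $(\varepsilon,\Omega)$, and we expand them as

$$\partial_tX=\mathcal LX+\mathcal B(X,X)+\mathcal C(X,X,X)+\dots$$

with symmetric forms $\mathcal B$ and $\mathcal C$. At $\varepsilon=0$, the first two components close:

$$\partial_t\rho=\Omega\,\partial_\xi\frac{(1+\rho)^2p}{1+p^2},\qquad \partial_tp=\Omega\,\partial_\xi\rho . \tag{B2}$$

*Reduction.*—For fixed $\varepsilon>0$ the system is quasilinear parabolic. Its principal part is triangular in $(\tilde m,\tilde c,p)$, with positive diagonal $\varepsilon(D_m,D_c,\gamma)/g$. The operator $\mathcal L$ is sectorial on $L^2$ with compact resolvent, and the nonlinearity is smooth from $H^2$ to $L^2$. The system commutes with translations and with the reflection $(\xi,p)\to(-\xi,-p)$.

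By Sec. IV A, at $\Omega_*=v_*q=\omega_0+O(\varepsilon)$ the Fourier modes $\pm1$ have eigenvalues $\pm i\omega$, and all other eigenvalues have negative real part. The center manifold theorem then provides a locally attracting, symmetric, four-dimensional invariant manifold, with normal form (19) [14].

We use the $O(2)$ Hopf theorem in the following form [15]. Suppose that the eigenvalues cross transversally, and that $\operatorname{Re}\beta_1$ and $\operatorname{Re}(\beta_1\pm\beta_2)$ are nonzero. Then standing and traveling waves bifurcate, with the direction and stability given by the cubic truncation.

These theorems are applied at fixed $\varepsilon>0$. The limit $\varepsilon\to0$ is used only to evaluate the coefficients, which involve finitely many Fourier modes.

*Eigenvalues.*—On mode $l\ne0$, put $z=l^2\varepsilon$ and $v_0^2z=l^2\Omega^2$ in Eq. (A1). At $z=0$,

$$P=(\lambda+k)(\lambda^2+l^2\Omega^2),$$

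which has simple roots. At the root $\lambda=il\Omega$, with $l\Omega$ held fixed, $\partial_\lambda P=2\lambda(\lambda+k)$ and $\partial_zP=\lambda(k\Gamma+\lambda\Gamma_\infty)$. For $l=1,2$, this root therefore continues analytically in $(\varepsilon,\Omega)$ as

$$\lambda_l=il\Omega-\tfrac12l^2\varepsilon\,\hat\Gamma(l\Omega)+O(\varepsilon^2),\qquad \hat\Gamma(\nu)=\frac{k\Gamma+i\nu\Gamma_\infty}{k+i\nu}. \tag{B3}$$

Since $\operatorname{Re}\hat\Gamma=(k^2\Gamma+\nu^2\Gamma_\infty)/(k^2+\nu^2)$, we find at $\Omega=\Omega_*(1-\delta)$

$$\operatorname{Re}\lambda_1=\varepsilon\delta\Big[\frac{\omega_0^2\Gamma_\infty}{k^2+\omega_0^2}+O(\varepsilon)\Big]+O(\delta^2). \tag{B4}$$

The crossing is thus transversal.

Let $r=\omega_0/k$, so that $\Gamma=-r^2\Gamma_\infty$ and $\hat\Gamma(\omega_0)=ir\Gamma_\infty$. At threshold $\lambda_1=i\omega$, and the detuning of the second harmonic is

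$$2i\omega-\lambda_2=\varepsilon\big[2\hat\Gamma(2\omega_0)-\hat\Gamma(\omega_0)\big]+O(\varepsilon^2)=\varepsilon\,\frac{3ir\Gamma_\infty}{1+2ir}+O(\varepsilon^2). \tag{B5}$$

*Cubic coefficients.*—Let $e_\pm$ be the eigenfunctions with eigenvalue $i\omega$ and $\rho$-component $e^{\pm i\xi}$. Let $\ell$ be the dual functional with $\ell(e_+)=1$. Write $R_\nu=(i\nu-\mathcal L)^{-1}$. Solving at second order and projecting at third order gives

$$\begin{aligned}
-\beta_1=\ell\big[&3\mathcal C(e_+,e_+,\bar e_+)+4\mathcal B(e_+,R_0\mathcal B(e_+,\bar e_+))\\
&+2\mathcal B(\bar e_+,R_{2\omega}\mathcal B(e_+,e_+))\big],\\
-\beta_2=\ell\big[&6\mathcal C(e_+,e_-,\bar e_-)+4\mathcal B(e_+,R_0\mathcal B(e_-,\bar e_-))\\
&+4\mathcal B(e_-,R_0\mathcal B(e_+,\bar e_-))+4\mathcal B(\bar e_-,R_{2\omega}\mathcal B(e_+,e_-))\big].
\end{aligned}$$

The resolvents act only on modes $0$ and $2$. Mode $0$ contains only $y$ and has eigenvalue $-k$. The eigenvalues on mode $2$ tend to $\pm2i\omega_0$ and $-k$. All eigenvectors and spectral projectors involved are smooth at $\varepsilon=0$. Hence every term is bounded as $\varepsilon\to0$, except the contribution of $\lambda_2$ to the last term of $\beta_1$. In particular, $\beta_2=O(1)$.

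The numerator of the singular term can be evaluated at $\varepsilon=0$, with an error $O(\varepsilon)$. By Eq. (B2), the eigenfunction $e_l$ for $\lambda_l$ then has $\rho=p=e^{il\xi}$. Its dual functional extracts the $l$th Fourier coefficient of $(\rho+p)/2$. Furthermore,

$$\mathcal B(X,X')_\rho=\omega_0\,\partial_\xi(\rho p'+\rho'p),\qquad \mathcal B(X,X')_p=0,$$

where the primes label the second argument. So $\mathcal B(e_+,e_+)$ has component $2i\omega_0$ along $e_2$, and $\ell[2\mathcal B(\bar e_+,e_2)]=2i\omega_0$. With Eq. (B5),

$$\beta_1=\frac{4\omega_0^2+O(\varepsilon)}{2i\omega-\lambda_2}+O(1)=\frac{4\omega_0^2}{3\Gamma_\infty\varepsilon}\Big(2-\frac ir\Big)+O(1).$$

This proves Eq. (20).

*Selection.*—For small $\varepsilon$ we have $\operatorname{Re}\beta_1>|\operatorname{Re}\beta_2|$, so both branches are supercritical. The standing wave has $|A_\pm|^2=\operatorname{Re}\lambda_1/\operatorname{Re}(\beta_1+\beta_2)$. Its two amplitude eigenvalues, $-2|A_+|^2\operatorname{Re}(\beta_1\pm\beta_2)$, are negative. On a traveling wave, the opposite wave grows at the positive rate $\operatorname{Re}\lambda_1\,(1-\operatorname{Re}\beta_2/\operatorname{Re}\beta_1)$. Finally, the standing wave has $\rho=4|A_+|\cos\xi\cos\omega t+O(\delta)$. Inserting Eqs. (20) and (B4) gives Eq. (21).

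## Appendix C: Construction of the traveling waves

We construct a periodic orbit of Eq. (22). Let $j_*=n_\pm\sqrt{U_*^2-\mathcal V_\pm^2}$. All estimates are uniform for $(\eta,j,U)$ in a small fixed neighborhood of $(\eta_*,j_*,U_*)$.

*Interfaces.*—At $\mu=0$, $\eta$ is constant and the $(m,Y)$ system conserves $Y^2/(2D_m)+W$. There are two curves of equilibria,

$$E_\pm(\eta):\qquad m=m_\pm(\eta),\quad Y=0,\quad \psi=\arccos\big(\mathcal V_\pm(\eta)/U\big).$$

Each has one unstable eigenvalue $\sigma_\pm(\eta)=\sqrt{-\partial_mF/D_m}$, and two stable ones, $-\sigma_\pm$ and $-U\sin\psi/\Lambda$.

Since $0<\mathcal V<U_*$ along the segment, we can choose a compact interval $I\subset(0,\pi/2)$ whose interior contains all values of $\arccos(\mathcal V/U_*)$. The $\psi$ equation points strictly inward at the ends of $I$ and is contracting on $I$.

Fix $\bar m\in(m_-,m_+)$. Define sections $\Sigma_\pm=\{m=\bar m,\ \pm Y>0,\ \psi\in I\}$, with coordinates $(Y,\psi,\eta)$, and put

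$$Y_\pm(\eta)=\sqrt{2D_m\big[W(m_\pm(\eta),\eta)-W(\bar m,\eta)\big]}.$$

By energy conservation and contraction in $\psi$:

- The stable manifold of $E_\pm(\eta)$ meets $\Sigma_\pm$ in the segment $Y=\pm Y_\pm(\eta)$, $\psi\in I$.
- The unstable branch of $E_\pm(\eta)$ that heads toward $\bar m$ meets $\Sigma_\mp$ at $Y=\mp Y_\pm(\eta)$, $\psi=\Psi_\pm(\eta,U)$. The function $\Psi_\pm$ is smooth, with values in the interior of $I$.

The $\eta$-derivative of $Y_+^2-Y_-^2$ at $\eta_*$ is $2D_m\int f_c\,dm\neq0$. Thus $Y_+-Y_-$ has a simple zero there.

*Plateaus.*—In the slow variable $\tau=\mu s$, the reduced flow along $E_\pm$ is

$$\frac{d\eta}{d\tau}=G_\pm(\eta,j,U):=\frac{j-n_\pm(\eta)\sqrt{U^2-\mathcal V_\pm(\eta)^2}}{D_c}. \tag{C1}$$

Start this flow at $\eta$, and stop it at the time $T_\pm$ defined by $\int_0^{T_\pm}\sigma_\pm\,d\tau=\sigma_\pm(\eta_*)\tau_\pm$. Call the endpoint $\Phi_\pm(\eta,j,U)$.

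At $(\eta_*,j_*,U_*)$ we have $G_\pm=0$. Hence $T_\pm=\tau_\pm$ and $\Phi_\pm=\eta_*$, and variations of $T_\pm$ do not affect the derivative of $\Phi_\pm$. The variational equation gives

$$\partial_{(j,U)}\Phi_\pm=\frac1{D_c}\Big(\int_0^{\tau_\pm}e^{\tau\,\partial_\eta G_\pm}\,d\tau\Big)\Big(1,\,-\frac{n_\pm^2U_*}{j_*}\Big). \tag{C2}$$

These two vectors are independent because $n_+\ne n_-$.

*Passage along a plateau.*—We use Fenichel's theorem [16]: a compact normally hyperbolic curve of equilibria persists for small $\mu$, together with its stable and unstable foliations. Straightening these near $E_\pm(\eta_*)$ gives coordinates $(\mathbf b_{\rm s},b_{\rm u},\hat\eta)\in\mathbb R^2\times\mathbb R\times\mathbb R$, with $\hat\eta=\eta+O(\mu)$. They have any prescribed finite smoothness, also in the parameters. In a small fixed box,

$$\begin{aligned}
\mathbf b_{\rm s}'&=\mathsf K\,\mathbf b_{\rm s},\\
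b_{\rm u}'&=\big[\sigma_\pm(\hat\eta)+O(\mu+|\mathbf b_{\rm s}|+|b_{\rm u}|)\big]\,b_{\rm u},\\
\hat\eta'&=\mu\big[G_\pm(\hat\eta,j,U)+O(\mu+|\mathbf b_{\rm s}||b_{\rm u}|)\big],
\end{aligned} \tag{C3}$$

where $\mathsf K$ is uniformly close to a constant stable matrix.

The manifold $b_{\rm u}=0$, followed backward, meets $\Sigma_\pm$ in a graph $Y=\pm Y_\pm^\mu(\psi,\eta,j,U)$ with $Y_\pm^\mu=Y_\pm+O(\mu)$. For unknown $\varphi_\pm\in I$ and $\eta_\pm$ near $\eta_*$, start an orbit at

$$Z_\pm=\Big(\pm\big[Y_\pm^\mu(\varphi_\pm,\eta_\pm,j,U)-e^{-\sigma_\pm(\eta_*)\tau_\pm/\mu}\big],\ \varphi_\pm,\ \eta_\pm\Big)\in\Sigma_\pm .$$

After a fixed arc length the orbit lies in the box, with $\hat\eta=\eta_\pm+O(\mu)$. The $Y$ direction is transverse to the stable manifold, so at this point

$$\ln|b_{\rm u}|=-\sigma_\pm(\eta_*)\tau_\pm/\mu+O(1).$$

The sign of $b_{\rm u}$ is that of the branch returning to $\bar m$. Indeed, at $\mu=0$ lowering $|Y|$ makes the orbit turn back, and the sign of the nonzero derivative $\partial b_{\rm u}/\partial Y$ persists for small $\mu$.

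Inside the box, $|\mathbf b_{\rm s}|$ decays and $|b_{\rm u}|$ grows exponentially. Therefore $\int(|\mathbf b_{\rm s}|+|b_{\rm u}|)\,ds=O(1)$. By Gronwall's inequality, $\hat\eta$ follows Eq. (C1) to within $O(\mu)$ for $\mu s\le2\tau_\pm$, and so stays near $\eta_*$.

Integrating $b_{\rm u}'/b_{\rm u}$ shows that the orbit leaves through the $b_{\rm u}$ face at $\mu s=T_\pm+O(\mu)$. There $\mathbf b_{\rm s}$ is exponentially small, so the orbit is $O(\mu)$-close to the unperturbed unstable branch of $E_\pm(\Phi_\pm)$. After a further bounded length, it crosses $\Sigma_\mp$ transversally at

$$Z_\pm^{\rm out}=\big(\mp Y_\pm(\Phi_\pm),\ \Psi_\pm(\Phi_\pm,U),\ \Phi_\pm\big)+O(\mu),$$

where $\Phi_\pm=\Phi_\pm(\eta_\pm,j,U)$. This point depends continuously on the data.

*Closing the orbit.*—The conditions $Z_\pm^{\rm out}=Z_\mp$ are six equations $\mathcal F_\mu(\mathbf x)=0$ for the six unknowns $\mathbf x=(\varphi_\pm,\eta_\pm,j,U)$. Here $\mathcal F_\mu$ is continuous and equals $\mathcal F_0+O(\mu)$. The smooth limiting system is

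$$Y_\pm(\Phi_\pm)=Y_\mp(\eta_\mp),\qquad \Psi_\pm(\Phi_\pm,U)=\varphi_\mp,\qquad \Phi_\pm=\eta_\mp .$$

It has the solution $\mathbf x_*$ given by $\eta_\pm=\eta_*$, $j=j_*$, $U=U_*$ and $\varphi_\mp=\Psi_\pm(\eta_*,U_*)$.

Its Jacobian $\mathsf M$ at $\mathbf x_*$ is invertible. To see this, take a null vector. The first and third pairs of equations force $\delta\eta_\pm=0$, because $Y_+-Y_-$ has a simple zero. The third pair and Eq. (C2) then give $\delta j=\delta U=0$. The second pair gives $\delta\varphi_\pm=0$.

Consequently,

$$\mathbf x-\mathsf M^{-1}\mathcal F_\mu(\mathbf x)=\mathbf x_*+O(|\mathbf x-\mathbf x_*|^2)+O(\mu).$$

For large fixed $C$ and small $\mu$, this map sends the ball $|\mathbf x-\mathbf x_*|\le C\mu$ into itself. Brouwer's theorem yields a zero of $\mathcal F_\mu$, and hence a periodic orbit. It has $U=U_*+O(\mu)$, and its two passages have lengths $\tau_\pm/\mu+O(1)$.

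*Recovering the curve.*—Along the orbit $\psi\in(0,\pi/2)$. Choose $\alpha\in(0,\pi/2)$ by

$$\tan\alpha=\oint\sin\psi\,ds\Big/\oint\cos\psi\,ds .$$

Then $\theta=\psi-\alpha$ satisfies $|\theta|<\pi/2$ and $\oint\sin\theta\,ds=0$. The curve $\int(\cos\theta,\sin\theta)\,ds$ is therefore the graph of a periodic function. The plateaus dominate both integrals as $\mu\to0$, which gives the direction in Eq. (24).

## Appendix D: Parameters

In units of micrometers and seconds, Ref. [1] uses

$$f=\Big(0.07+\frac{m^2}{1+m^2}\Big)c-m,$$

with $n_0=2.4$, $D_m=0.01$, $D_c=0.1$, $\gamma=0.001$ and, by default, $\mu=0.05$. Direct substitution gives

$$m_0\approx0.614,\quad f_m\approx0.1567,\quad f_c\approx0.3438,\quad k\approx0.1871,$$

$$D_0\approx-0.0654,\quad \Gamma\approx-0.0644,\quad \Gamma_\infty\approx0.0780 .$$

The right-hand side of Eq. (15) is approximately $0.200\,\gamma$.

Reference [1] does not separately list the length used in its Péclet sweep, so we take its quoted typical size $L_0=10$. Equation (17) gives $v_*^2\approx0.307$, which satisfies Eq. (15). Hence ${\rm Pe}_*\approx55$, with no fitted parameter.

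Both examples of Sec. III D can be realized with this kinetics. Raising only the tension to $\gamma=0.07$ gives $\Gamma>0$ and $v_0^2=0.0144>0.0140$, so the uniform state is stable although Eq. (4) holds. With $V=\mu m$, $D_m=D_c=0.1$ and $\gamma=0.001$, Eq. (16) gives $\Gamma\approx0.101-12.5\,\mu^2$. Waves then grow for $\mu\gtrsim0.09$, although Eq. (4) fails.
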